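# Size-Independent Near Synchronization of Coupled Oscillators by Placement of the Parameter Mismatch

Claude

*Autonomous unpublished manuscript*

**Abstract.** The extended master stability function predicts the mean-square synchronization error of near-identical oscillators to first order in their mismatch ε. For a single node it gives only the bound O(ε√N) on a network of N units. We show that the dependence on N can be removed by choosing where the oscillators are placed. On networks with suitable nested equitable partitions, including an explicit family of bounded degree, sorting any batch of oscillators keeps every node of the nonlinear system within O(ε) of the average trajectory for all time. The variational equation is then accurate to O(ε²) at every node. Neither these constants nor the tolerated mismatch depend on N, although a random placement on the same networks can fail at every small fixed ε. On an arbitrary stable network, some placement gives a first-order bound O(ε) at every node and a nonlinear tolerance of order N^{-1/4}. The exponent 1/4 is sharp.

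## I. Introduction

Synchronization underlies the operation of laser arrays, clock networks and many biological tissues. The units of such systems are never exact copies of one another, so it matters how much dissimilarity a large network can absorb before some unit leaves the group.

We consider, for $i=1,\dots,N$,

$$\dot w_i=f(w_i,\mu_i)-g\sum_{j=1}^N L_{ij}H(w_j),\tag{1}$$

with states $w_i\in\mathbb R^m$, parameters $\mu_i\in\mathbb R^p$ and coupling strength $g>0$. Here $L$ is the Laplacian of an undirected network with nonnegative weights. It has eigenvalues $0=\lambda_1<\lambda_2\le\dots\le\lambda_N$ and orthonormal eigenvectors $v_i$. Bars denote averages over nodes, and

$$\eta_i=w_i-\bar w,\qquad \delta_i=\mu_i-\bar\mu,\qquad \varepsilon=\max_i|\delta_i|.$$

We call the unordered collection of parameter values a *batch*, and an assignment of them to the nodes a *placement*. We write $|\cdot|$ for the Euclidean norm at one node and $\|x\|_r=(\sum_i|x_i|^r)^{1/r}$.

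For identical units, stability is decided by the master stability function (MSF) of Pecora and Carroll [1]. Mismatch was added to the variational equations in [2]. Sun, Bollt and Nishikawa [3] introduced the extended master stability equation

$$\dot\xi=[D_wf-\alpha DH]\,\xi+D_\mu f\,\psi,\tag{2}$$

taken along $\bar w(t)$, and the root mean square $\Omega(\alpha,\psi)$ of its solution. To first order, the time average of $\|\eta\|_2^2$ is $\sum_{i\ge2}\Omega^2(g\lambda_i,\psi_i)$, where $\psi_i=\sum_jv_{j,i}\delta_j$. Their stated aim was a bound on $\max_{i,j}|w_i-w_j|$. A sum over modes bounds this quantity only by $O(\varepsilon\sqrt N)$, and so justifies the linearization only for $\varepsilon\lesssim N^{-1/2}$.

Later work extended the perturbative analysis [4]. The closest nonlinear result is that of Pereira, Eldering, Rasmussen and Veneziani [5]. Their node-wise constant involves the condition number of the Laplacian eigenvectors in the maximum norm, and their size-independent constant concerns an averaged error. Scalable node-wise bounds have been given for linear units under a small-gain condition [6]. That placement matters was observed in [3], and placements and networks have been optimized numerically [7].

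Under the stability hypothesis of [3], imposed uniformly, we prove the following.

1. For every oscillator model there are unweighted networks of bounded degree and arbitrarily large size on which every batch with $\varepsilon\le\varepsilon_1$ nearly synchronizes once it is sorted. The threshold $\varepsilon_1$, the node-wise error and the error of the MSF formula are uniform in $N$ (Theorem 1 and Sec. III A).
2. On every stable network, some placement has node-wise first-order error $O(\varepsilon)$ and tolerates $\varepsilon$ of order $N^{-1/4}$ (Theorem 2).
3. Both restrictions in the first result are needed. Random placement can fail on the same networks (Proposition 3), and on general networks no placement improves the exponent $1/4$ (Theorem 4).

The proofs use roughness of exponential stability, as in [5], the exponential weights of Combes and Thomas [8], equitable partitions [9], and rounding by binary digits [10]. Theorem 2 also uses the recent solution of the Komlós conjecture [11]. The main new step is the nearest-representative decomposition of Sec. II C.

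## II. Theory: Node-Wise Bounds on the Synchronization Error

### A. Nonlinear variational equations

Throughout, $f$ and $H$ are $C^2$ and the following holds.

**(S)** The flow of $\dot s=f(s,\bar\mu)$ maps a compact set $K$ into its interior at all positive times. There are an interval $I=[\alpha_1,\alpha_2]$, with $0<\alpha_1<\alpha_2$, and constants $\gamma,\lambda>0$ such that the transition matrix of $\dot\xi=[D_wf-\alpha DH]\xi$ satisfies $|\Phi_\alpha(t,\tau)|\le\gamma e^{-\lambda(t-\tau)}$ for $t\ge\tau$, for every $\alpha\in I$ and every trajectory in $K$.

Put $M=gL$. A network is *admissible* if $g\lambda_2,\dots,g\lambda_N\in I$. In that case $M_{ii}\le\alpha_2$. Constants in this section depend only on $f,H,\bar\mu$ and the data in (S), and $C$ may change from line to line.

A $C^1$ curve $u$ is a *$\kappa$-path* if $u(0)\in K$ and $|\dot u-f(u,\bar\mu)|\le\kappa$. Along it we write $A=D_wf(u,\bar\mu)$, $B=DH(u)$ and $b=D_\mu f(u,\bar\mu)$.

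**Lemma 1.** There are $\kappa,\beta>0$ such that every $\kappa$-path stays within distance 1 of $K$, and along it
$$|\Phi_\alpha(t,\tau)|\le Ce^{-4\beta(t-\tau)}$$
for all complex $\alpha$ within distance $\kappa$ of $I$.

*Proof.* Choose $T_0$ with $\gamma e^{-\lambda T_0}\le1/4$. The image of $K$ at time $T_0$ is a compact subset of the interior of $K$. If $u(jT_0)\in K$, Gronwall's inequality keeps $u$ within $C\kappa$ of the true trajectory from that point for a time $T_0$. For small $\kappa$ this gives $u((j+1)T_0)\in K$ and $|\Phi_\alpha((j+1)T_0,jT_0)|\le1/2$. Multiply over successive blocks. The incomplete blocks at the two ends contribute a bounded factor. ∎

Let $J$ be the averaging matrix, with entries $1/N$, and let $P=\mathrm{Id}-J$. With $\alpha_*$ the midpoint of $I$, set $\tilde M=M+\alpha_*J$. This matrix agrees with $M$ on vectors of mean zero, and its whole spectrum lies in $I$.

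Define the remainders $R=(R^f,R^H)$ by

$$R^f(x,d)=f(u+x,\bar\mu+d)-f(u,\bar\mu)-Ax-bd,\qquad R^H(x)=H(u+x)-H(u)-Bx.$$

They vanish at the origin. If all arguments have norm at most $\hat\rho\le1$, then

$$|R(x,d)-R(x',d')|\le C\hat\rho\,\big(|x-x'|+|d-d'|\big).\tag{3}$$

Let $\chi$ be the radial projection onto a ball of small radius $\rho$, applied at each node. For a $\kappa$-path $u$ and any vector $\delta$ with $\|\delta\|_\infty\le\rho$, consider the globally Lipschitz system

$$\dot\eta=(A-\tilde MB)\eta+P\big[b\delta+R^f(\chi\eta,\delta)\big]-MR^H(\chi\eta).\tag{4}$$

Here $A,B,b$ act within each node, while $M,\tilde M,P$ act on the node index. Let $\eta^{\rm lin}$ be the solution of (4) with the remainders deleted and with zero initial value. For $\delta$ of mean zero, this is the variational equation of [3], whose modes solve (2).

The link to (1) is as follows. Suppose $\bar w(0)\in K$ and $\varepsilon\le\rho$. As long as a solution of (1) satisfies $\|\eta\|_\infty\le\rho$, its variations solve (4) with $u=\bar w$. Moreover,

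$$|\dot{\bar w}-f(\bar w,\bar\mu)|=|\overline{R^f}|\le C\rho^2\le\kappa\tag{5}$$

for small $\rho$, so $\bar w$ is a $\kappa$-path.

### B. Spatial decay of the response

Let $\phi$ be a real function on the nodes that changes by at most 1 across each edge, and put
$$\|x\|_{r,\phi}=\|(e^{c\phi_j}x_j)_j\|_r .$$
For $p\le2$ set $I_p=I$. For $p\ge3$ let $I_p=[\alpha_*-\vartheta,\alpha_*+\vartheta]\subset I$, with $\vartheta>0$ fixed in the next proof.

**Lemma 2.** There is $c>0$ with the following property. Either let $r=2$ and the network be admissible, or let $r=p\ge3$ and $g\lambda_2,\dots,g\lambda_N\in I_p$. Then solutions of $\dot z=(A-\tilde MB)z+PF-MG$ along a $\kappa$-path satisfy

$$\|z(t)\|_{r,\phi}\le Ce^{-2\beta t}\|z(0)\|_{r,\phi}+C\int_0^te^{-2\beta(t-\tau)}\big(\|F\|_{r,\phi}+\|G\|_{r,\phi}\big)\,d\tau .$$

*Proof.* Write $\tilde M=M_0+E$ as follows.

- For $r=2$, take $E=0$.
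- For $r\ge3$, take $M_0=\alpha_*\mathrm{Id}$. Then $\|E\|_2\le\vartheta$ and $\|E\|_\infty\le4\alpha_2$, so Riesz–Thorin interpolation gives $\|E\|_r\le C\vartheta^{2/r}$.

In both cases Lemma 1 bounds the propagator of $A-M_0B$ on $\ell^r$ by $Ce^{-4\beta(t-\tau)}$. For $r=2$ this follows by orthogonal diagonalization, and for $r\ge3$ the propagator acts node by node.

For a matrix $X$ write $X_\phi=e^{c\phi}Xe^{-c\phi}$. The absolute row and column sums of $M_\phi-M$ are at most $(e^c-1)\alpha_2$, so $\|M_\phi-M\|_r\le C(e^c-1)$. Next,

$$J=\frac1{2\pi i}\oint_{|\zeta|=\alpha_1/2}(\zeta-M)^{-1}d\zeta,\qquad(\zeta-M)^{-1}=(\zeta-\tilde M)^{-1}P+\zeta^{-1}J .$$

This resolvent is uniformly bounded on the contour. For $r=2$ use the spectral theorem. For $r\ge3$ use a Neumann series, with $\vartheta$ so small that $\|E\|_r\le\alpha_*/4$. Conjugating the integral and applying the resolvent identity gives $\|J_\phi-J\|_r\le C(e^c-1)$ for small $c$.

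Hence $M_\phi$ and $P_\phi$ are bounded, and $\|\tilde M_\phi-M_0\|_r$ can be made as small as we wish by the choice of $c$ and $\vartheta$. By variation of constants and Gronwall's inequality, the propagator of $A-\tilde M_\phi B$ is then bounded by $Ce^{-2\beta(t-\tau)}$. Apply this to $e^{c\phi}z$. ∎

Now let $\eta,\eta'$ solve (4) along the same path, with mismatches $\delta,\delta'$. Apply Lemma 2 to their difference and use (3) with $\hat\rho=\rho$. We fix $\rho$ so small that (5) holds and the term $C\rho\|\eta-\eta'\|_{r,\phi}$ is absorbed by Gronwall's inequality. This gives

$$\|\eta-\eta'\|_{r,\phi}\le Ce^{-\beta t}\|\eta(0)-\eta'(0)\|_{r,\phi}+C\|\delta-\delta'\|_{r,\phi}.\tag{6}$$

Suppose in addition that both solutions start at zero, and that $\eta,\eta',\delta,\delta'$ are bounded by $\hat\rho$ at every node and time. The vector $y=\eta-\eta^{\rm lin}$ is forced only by the remainders. Lemma 2, (3) and (6) therefore give

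$$\|y-y'\|_{r,\phi}\le C\hat\rho\,\|\delta-\delta'\|_{r,\phi}.\tag{7}$$

These estimates do not by themselves bound a node's error uniformly in $N$. The number of nodes at distance $d$ can grow much faster than the weight $e^{-cd}$ decays.

### C. Decomposition over nested partitions

A partition of the nodes is *equitable* if, for any two cells $a,a'$, the sum $\sum_{j\in a'}M_{ij}$ is the same for all $i\in a$. (This is the external equitability of [9].) A *hierarchy* is a sequence $\mathcal P_0,\dots,\mathcal P_n$ of equitable partitions such that:

- $\mathcal P_0$ has one cell, and $\mathcal P_n$ consists of single nodes;
- each cell of $\mathcal P_k$ is a union of exactly $\nu_k\ge2$ cells of $\mathcal P_{k+1}$.

Let $\sigma_k$ be the least graph distance between two distinct nodes in the same cell of $\mathcal P_k$, and define

$$\Theta=1+\sum_{k=0}^{n-1}\sqrt{\nu_k}\;e^{-c\sigma_k/2}.\tag{8}$$

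Every network has the trivial hierarchy $n=1$, for which $\Theta=O(\sqrt N)$. We are interested in families with bounded $\Theta$.

The cells at one level have equal size. Therefore $M$, restricted to vectors constant on those cells, is again a symmetric Laplacian. Its zero eigenvalue is simple, and its other eigenvalues are among those of $M$. If $\delta$ is constant on the cells, the solution of (4) starting at zero is constant on them too, and it solves (4) for this quotient network. Thus (6) and (7) hold on every quotient with the same constants.

Number the nodes so that every cell consists of consecutive indices. For $p=1$, the *sorted placement* is

$$\mu_1\le\mu_2\le\dots\le\mu_N .$$

For general $p$, take a Hilbert curve $\Gamma$ from $[0,1]$ onto $[-\varepsilon,\varepsilon]^p$ with $|\Gamma(t)-\Gamma(t')|\le C\varepsilon|t-t'|^{1/p}$ [12]. Choose a preimage of each mismatch value and sort by these preimages. The placement does not depend on $f$ or $H$.

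Let $D_a$ be the diameter of $\{\delta_j:j\in a\}$, and set $r=\max(2,p)$. The cells of one level correspond to subintervals of $[0,1]$ of total length at most 1. Hence $\sum_aD_a^p\le(C\varepsilon)^p$, and

$$\|\delta\|_\infty\le\varepsilon,\qquad\Big(\sum_{a\in\mathcal P_k}D_a^r\Big)^{1/r}\le C\varepsilon\quad\text{for all }k.\tag{9}$$

No regularity of the batch is needed here. It may have gaps, repeated values or outliers.

**Lemma 3.** Suppose $g\lambda_2,\dots,g\lambda_N\in I_p$, $\varepsilon\le\rho$, and $\delta$ satisfies (9). Along every $\kappa$-path, the solution of (4) starting at zero obeys

$$\|\eta(t)\|_\infty\le C\Theta\varepsilon,\qquad\|\eta(t)-\eta^{\rm lin}(t)\|_\infty\le C\Theta^2\varepsilon^2 .$$

*Proof.* Fix a node $i$. Order all nodes by nondecreasing distance from $i$, and let $j(a)$ be the first node of the cell $a$ in this order. Define $\delta^{[k]}$ to equal $\delta_{j(a)}$ throughout each cell $a\in\mathcal P_k$, and let $\eta^{[k]}$ be the corresponding solution. Then $\delta^{[n]}=\delta$. Also $\delta^{[0]}$ is constant, so $\eta^{[0]}\equiv0$.

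We compare $\delta^{[k]}$ and $\delta^{[k+1]}$ on the quotient by $\mathcal P_{k+1}$, with $\phi(a')=-\operatorname{dist}(i,a')$. If two cells are adjacent, equitability gives every node of one a neighbor in the other. So $\phi$ changes by at most 1 across edges of the quotient. It vanishes on the cell containing $i$.

Let $a'\in\mathcal P_{k+1}$ lie in $a\in\mathcal P_k$. If $j(a')=j(a)$, the two vectors agree on $a'$. Otherwise they differ there by at most $D_a$, and

$$\sigma_k\le\operatorname{dist}(j(a),j(a'))\le\operatorname{dist}(i,j(a))+\operatorname{dist}(i,j(a'))\le2\operatorname{dist}(i,a').$$

Therefore, in the norm of the quotient network,

$$\|\delta^{[k+1]}-\delta^{[k]}\|_{r,\phi}\le e^{-c\sigma_k/2}\Big(\nu_k\sum_{a\in\mathcal P_k}D_a^r\Big)^{1/r}\le C\varepsilon\sqrt{\nu_k}\,e^{-c\sigma_k/2}.\tag{10}$$

By (6), the same expression bounds $|\eta_i^{[k+1]}-\eta_i^{[k]}|$, up to a constant. Summing over $k$ proves the first claim.

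Each $\delta^{[k]}$ also satisfies (9). Indeed, on a cell of level at most $k$ its values are among those of $\delta$ on that cell, and on finer cells it is constant. The first claim therefore bounds every $\eta^{[k]}$ by $C\Theta\varepsilon$ at all nodes. Apply (7) with $\hat\rho=C\Theta\varepsilon$, use (10), and sum over $k$ again. The nonlinear and linear responses to $\delta^{[0]}$ both vanish, so the second claim follows. ∎

### D. Conditions for size-independent near synchronization

The preceding estimates hold for every $\kappa$-path. We may therefore apply them to the unknown average trajectory.

**Theorem 1.** Assume (S). There are constants $\varepsilon_0,C>0$, independent of $N$, the network and the batch, with the following property. Suppose that

1. $g\lambda_2,\dots,g\lambda_N\in I_p$, where $I_p=I$ for $p\le2$;
2. the batch is placed in sorted order along a hierarchy;
3. $\bar w(0)\in K$ and $\Theta\varepsilon+\|\eta(0)\|_2\le\varepsilon_0$.

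Then the solution of (1) exists for all $t\ge0$, and

$$\max_i|w_i-\bar w|\le C\Theta\varepsilon+Ce^{-\beta t}\|\eta(0)\|_2,\tag{11}$$

$$\max_i|w_i-\bar w-\eta_i^{\rm lin}|\le C\Theta^2\varepsilon^2+Ce^{-\beta t}\|\eta(0)\|_2,\tag{12}$$

where $\eta^{\rm lin}$ is taken along $\bar w(t)$.

*Proof.* Take $\varepsilon_0<\rho$, and consider the maximal time interval on which $\|\eta\|_\infty<\rho$. On it, $\bar w$ is a $\kappa$-path by (5), and $\eta$ solves (4). By (6) with $r=2$ and $\phi=0$, $\eta$ differs from the solution starting at zero by at most $Ce^{-\beta t}\|\eta(0)\|_2$. Lemma 3 now gives (11) and (12) on this interval.

For small $\varepsilon_0$, the right side of (11) is at most $\rho/2$. Also $\bar w$ stays bounded by Lemma 1. The interval is therefore $[0,\infty)$. ∎

Let $\Omega_T$ be the root mean square over $[0,T]$ of the solution of (2) starting at zero. Since $\|\eta^{\rm lin}\|_2^2$ is the sum of the squared modes, (12) and the triangle inequality give

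$$\limsup_{T\to\infty}\left|\Big(\frac1{NT}\int_0^T\|\eta\|_2^2\,dt\Big)^{1/2}-\Big(\frac1N\sum_{i\ge2}\Omega_T^2(g\lambda_i,\psi_i)\Big)^{1/2}\right|\le C\Theta^2\varepsilon^2.\tag{13}$$

When $\Theta$ is bounded, the formula of [3] thus holds for the nonlinear network, with a remainder uniform in $N$.

### E. Placement on an arbitrary network

Without a hierarchy we can still balance the first-order response. We use the theorem of Guo, Fang and Lu [11]: any finite family of real vectors of Euclidean norm at most 1 has a signed sum with all entries at most $K_0=3\sqrt{2\pi}$ in absolute value.

We need a version with permutations in place of signs. Passing from signs to rearrangements is a classical idea, as in Chobanyan's transference theorem [13]. Below, $\|\cdot\|_{\max}$ denotes the largest absolute entry.

**Lemma 4.** Given vectors $X_1,\dots,X_N$ of Euclidean norm at most 1, every batch has a placement with
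$$\Big\|\sum_j\delta_j\otimes X_j\Big\|_{\max}\le8K_0p^{3/2}\varepsilon .$$

*Proof.* We first prove a rounding statement, following [10]. Divide the indices into groups, let $x\in[0,1]^N$ have an integer sum on each group, and let $|Y_j|\le U$. We claim that some $x'\in\{0,1\}^N$ has the same group sums and satisfies

$$\Big\|\sum_j(x'_j-x_j)Y_j\Big\|_{\max}\le2K_0U.\tag{14}$$

Dyadic points with the given group sums are dense among all such $x$, and there are finitely many $x'$. We may therefore assume $x\in2^{-l}\mathbb Z^N$.

If $l\ge1$, each group contains an even number of odd multiples of $2^{-l}$. Pair them within groups, and choose signs for the differences $Y_j-Y_{j'}$ by [11]. Move the two coordinates of each pair by $2^{-l}$ in opposite directions, according to its sign. The new point lies in $[0,1]^N\cap2^{-(l-1)}\mathbb Z^N$ and has the same group sums. The weighted sum changes by at most $2^{-l}\cdot2K_0U$. Iteration proves (14).

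Now bisect the cube $[-\varepsilon,\varepsilon]^p$ repeatedly, cycling through the coordinates. At stage $t$ the boxes have diameter at most $U_t=2\sqrt p\,\varepsilon\,2^{-\lfloor t/p\rfloor}$. To each box $a$ we assign a set $S_a$ of nodes, one for each batch member in the box. These nodes provisionally carry the mean of those members. At stage 0 all provisional values are zero.

When $a$ is bisected, let $n_a$ members fall in its first half. Let $\Delta_a$ be the mean in the first half minus the mean in the second, or zero if one half is empty. Assigning a subset $S_a'\subset S_a$ of size $n_a$ to the first half changes the value at $j\in S_a$ by

$$\Delta_a\big(\mathbf 1_{S'_a}(j)-n_a/|S_a|\big).$$

Apply (14) to all boxes at once, with $x_j=n_a/|S_a|$ and $Y_j=\Delta_a\otimes X_j$. Then $\sum_j\delta_j\otimes X_j$ changes by at most $2K_0U_t$.

After finitely many stages the members in each box are equal, and we have a placement. Finally, $\sum_t2K_0U_t\le8K_0p^{3/2}\varepsilon$. ∎

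**Theorem 2.** Assume (S). For every admissible network and every batch, there is a placement such that

$$\|\eta^{\rm lin}(t)\|_\infty\le C\varepsilon\tag{15}$$

along every $\kappa$-path and at all times. The placement depends only on $M$, $I$ and the batch.

If moreover $\bar w(0)\in K$ and $\varepsilon N^{1/4}+\|\eta(0)\|_2\le\varepsilon_0$, then the solution of (1) exists for all $t\ge0$, and

$$\|\eta-\eta^{\rm lin}\|_2\le C\varepsilon^2\sqrt N+Ce^{-\beta t}\|\eta(0)\|_2.\tag{16}$$

The constants are independent of $N$, the network and the batch.

*Proof.* The matrix $\int_0^t\Phi_\alpha(t,\tau)b(\tau)\,d\tau$ is analytic in $\alpha$. By Lemma 1 it is uniformly bounded on a fixed complex neighborhood of $I$. Bernstein's estimate [14] then bounds its Chebyshev coefficients on $I$ by $|c_l(t)|\le C\varrho^{-l}$, with a fixed $\varrho>1$.

Let $\hat M$ be the image of $\tilde M$ under the affine map from $I$ to $[-1,1]$, and let $T_l$ be the Chebyshev polynomials. Then

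$$\eta^{\rm lin}(t)=\sum_{l\ge0}c_l(t)\,T_l(\hat M)\delta,\qquad\|T_l(\hat M)\|_2\le1 .$$

Let $X_j$ be the stack of the $j$th columns of $T_l(\hat M)/(l+1)$, for $0\le l\le l_0$. Then $|X_j|^2\le\pi^2/6$. Lemma 4 gives a placement with $\|T_l(\hat M)\delta\|_\infty\le C(l+1)\varepsilon$ for $l\le l_0$. There are finitely many placements, so one of them works for all $l_0$. Summing over $l$ proves (15).

For the solution of (4) starting at zero, put $y=\eta-\eta^{\rm lin}$. By (3) and (15),

$$|R(\chi\eta_j,\delta_j)|\le|R(\chi\eta^{\rm lin}_j,\delta_j)|+C\rho|y_j|\le C\varepsilon^2+C\rho|y_j|.$$

Apply Lemma 2 with $r=2$ and $\phi=0$, and absorb the last term as in (6). This gives $\|y\|_2\le C\varepsilon^2\sqrt N$. Hence $\|\eta\|_\infty\le C\varepsilon+C\varepsilon^2\sqrt N$, which is small under the hypothesis. The continuation argument of Theorem 1 completes the proof. ∎

## III. Examples of Application

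### A. Example: Ramanujan networks

Let $\ell$ and $q>2\sqrt\ell$ be distinct primes congruent to 1 modulo 4, with $\ell$ a square modulo $q$. We use the Lubotzky–Phillips–Sarnak graphs $G_k$ of level $q^k$ [15]. They have the following properties.

- $G_k$ is a connected $(\ell+1)$-regular Cayley graph of $\mathrm{PSL}_2(\mathbb Z/q^k\mathbb Z)$, with generators compatible under reduction.
- All its adjacency eigenvalues other than $\ell+1$ lie in $[-2\sqrt\ell,2\sqrt\ell]$.
- Its girth is at least $\frac23\log_\ell|G_k|-2\log_\ell2$, where $|G_k|=q^{3k-2}(q^2-1)/2$.

Reduction modulo $q^k$ is a covering $G_n\to G_k$, and its fibers form an equitable partition $\mathcal P_k$. These partitions make a hierarchy on $G_n$, with $\nu_0=|G_1|$ and $\nu_k=q^3$ for $k\ge1$.

A shortest path between two distinct nodes of one fiber projects to a closed non-backtracking walk in $G_k$. So $\sigma_k$ is at least the girth of $G_k$, which grows linearly in $k$. The series (8) therefore converges, and **$\Theta$ is bounded independently of $n$**.

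With $g=\alpha_*/(\ell+1)$ and $\ell$ large, the nonzero spectrum of $gL$ lies in $I_p$. A suitable $q$ exists by quadratic reciprocity and Dirichlet's theorem. Thus, for every model satisfying (S) and any number of mismatched parameters, Theorem 1 gives a fixed tolerance $\varepsilon_1>0$ on an infinite family of unweighted networks of fixed degree.

### B. Example: Random placement

Take a batch with half of its members equal to $\mu^+$ and half equal to $\mu^-$. Let $s^\pm$ be the two uncoupled trajectories starting from a common point $w_0$.

**Proposition 3.** Suppose $|s^+(T)-s^-(T)|>D$ for some $T,D>0$. Consider admissible networks of bounded degree with $N\to\infty$, started at $w_i(0)=w_0$. For a uniformly random placement, with probability tending to 1, $\max_{i,j}|w_i-w_j|$ exceeds $D$ at some time $t\le T$.

*Proof.* Suppose this maximum stays at most $D$. Assume that all nodes within distance $d$ of a node $i$ carry $\mu^+$, and put
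$$E_l=\max_{\operatorname{dist}(i,j)\le l}|w_j-s^+| .$$
As long as $E_0\le1$, all states lie within $D+1$ of $s^+$. The absolute row sums of $M$ are at most $2\alpha_2$, so $E_l(t)\le C\int_0^tE_{l+1}$ for $l\le d$, with $C$ independent of $N$ and $d$. Iteration gives

$$E_0\le(D+1)\frac{(CT)^{d+1}}{(d+1)!}.$$

For a large fixed $d$, node $i$ thus follows $s^+$ as closely as we wish on $[0,T]$. The center of a ball carrying only $\mu^-$ likewise follows $s^-$. If both kinds of ball occur, we have a contradiction at time $T$.

The network contains a number proportional to $N$ of disjoint balls of radius $d$, each of bounded size. Each carries only $\mu^+$ with probability bounded below, and these events are pairwise negatively correlated. By Chebyshev's inequality, one of them occurs with probability tending to 1. The same holds for $\mu^-$. ∎

### C. Example: Lorenz oscillators

As in [3], take $H(w)=w$ and

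$$\dot x=10(y-x),\qquad\dot y=x(\mu-z)-y,\qquad\dot z=xy-\tfrac83z,\qquad\bar\mu=28 .$$

For $V=x^2+y^2+(z-38)^2$ we have $\dot V/2=-10x^2-y^2+\frac83z(38-z)$. Wherever this is nonnegative, $V\le\frac{16}{15}\,38^2<40^2$. So $K=\{V\le40^2\}$ is trapping.

On $K$, the symmetric part of the Jacobian has diagonal $(-10,-1,-\frac83)$. Its other nonzero entries are $(38-z)/2$ and $y/2$, in the first row and column. Its largest eigenvalue is at most that of $\begin{pmatrix}-10&20\\20&-1\end{pmatrix}$, which is 15. Hence (S) holds for any compact interval $I\subset(15,\infty)$.

Choose $\ell=5$, $q=29$ and $g=10$. Then $g\lambda_2\ge10(6-2\sqrt5)>15$. On these 6-regular networks, every sorted batch with $\varepsilon\le\varepsilon_1$ satisfies (11)–(13), with constants independent of $N$.

For comparison, let $\mu^\pm=28\pm\varepsilon$, and let $w_0$ be the equilibrium with $x>0$ for $\mu^+$. The corresponding equilibrium for $\mu^-$ is hyperbolic, with a one-dimensional stable manifold. The displacement between the two equilibria has equal $x$ and $y$ components.

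The stable eigenvector does not have equal $x$ and $y$ components. If it did, the first row of the Jacobian would force both to vanish, and the second row would then force the third component to vanish. So for small $\varepsilon$, $w_0$ lies off the local stable manifold, and $s^-$ leaves a neighborhood of fixed size.

Proposition 3 therefore applies, with $D$ independent of $\varepsilon$. For each small fixed $\varepsilon$ and large $N$, most placements of this batch develop an error of order one from this initial state. The sorted placement keeps the error $O(\varepsilon)$ forever.

### D. Example: Layered networks

The last example has a second-order effect that no placement can cancel.

**Theorem 4.** For each $0<\theta<1/4$ there are a model satisfying (S) and admissible weighted networks with $N\to\infty$ that have the following property. Let half the batch equal $+\varepsilon$ and half equal $-\varepsilon$, with $\varepsilon=N^{-\theta}$. Then for large $N$, every placement has a synchronous initial state in $K$ from which $\max_{i,j}|w_i-w_j|$ exceeds $1/2$ at some time.

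*Proof.* **The model.** Take $w=(x,y)$, $H(w)=w$, $g=1$, $\bar\mu=0$ and

$$\dot x=6(\mu-x),\qquad\dot y=h(y)+x^2 .$$

Here $h$ is smooth, with $h(y)=y$ on $[-1,1]$, $h'\le1$, $h(3)<-1$ and $h(-3)>0$. The set $K=[-1,1]\times[-3,3]$ is trapping. The Jacobian is triangular, so (S) holds whenever $\alpha_1>1$.

**The network.** Fix an integer $q\ge25$ with $\log_q3<\frac12-2\theta$, and put $\omega=(1-2/\sqrt q)^{-1}\le5/3$. Take layers $V_0,\dots,V_n$, with $|V_l|=2q^l$ for $l<n$ and $|V_n|=2\Lambda q^n$. The integer $\Lambda$ is large and independent of $n$. Join every node of $V_l$ to every node of $V_{l+1}$ with weight $\omega/|V_{l+1}|$. Join all pairs in $V_n$ with weight $100/|V_n|$.

The weighted degrees in the inner layers are $d_0=\omega$ and $d_l=\omega+\omega/q\le2$ for $0<l<n$. A vector of sum zero supported on one layer is an eigenvector, with eigenvalue $d_l$ for $l<n$ and $100+\omega/(\Lambda q)$ for $l=n$.

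On vectors constant on layers, $M$ acts as a tridiagonal matrix $Q$. Let $Q'$ be $Q$ with its last row and column deleted. A positive diagonal similarity makes $Q'$ symmetric, with diagonal entries $d_l$ and off-diagonal entries $-\omega/\sqrt q$. By Gershgorin's theorem its eigenvalues are at least $1+\omega/q$. By interlacing, the network is admissible for $I=[1+\omega/q,\,101]$.

**Reduction to a steady state.** Fix any placement and start with $x_j=0$. The maximum principle gives $|x_j(t)|\le\varepsilon$, and $x$ converges to $6(6+M)^{-1}\delta$. Put $F_j=x_j^2$, and start all $y_j$ at $-\int_0^\infty e^{-t}\bar F(t)\,dt$.

Suppose that the distances between nodes never exceed $1/2$. While all $|y_j|\le1$, we have $\bar y(t)=-\int_t^\infty e^{t-\tau}\bar F\,d\tau$, so $|\bar y|\le\varepsilon^2$. Hence $|y_j|<1$ for all time, and $y$ converges to $(M-1)^{-1}F$. From now on $x,y,F$ denote these limits.

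**The forcing differs between layers.** For $j\in V_l$ with $l<n$, the equation $(6+M)x=6\delta$ gives

$$|x_j|\ge\frac{6-d_l}{6+d_l}\,\varepsilon\ge\frac\varepsilon2 .$$

In $V_n$, each $x_j$ is within $12\varepsilon/106$ of the layer mean. That mean is at most $\varepsilon/24$ in absolute value, because $\bar x=0$ and $N-|V_n|\le|V_n|/24$. Thus $F_j\ge\varepsilon^2/4$ outside $V_n$, and $F_j\le\varepsilon^2/25$ in $V_n$, whatever the placement.

**Amplification.** Let $Y_l$ and $\mathcal F_l$ be the layer means of $y$ and $F$. We have $\sum_j(y_j+F_j)=0$ and $\|y+F\|_2\le C_q\varepsilon^2\sqrt N$. Cauchy–Schwarz over the inner layers gives

$$|Y_n+\mathcal F_n|\le C_q\varepsilon^2\frac{\sqrt{N(N-|V_n|)}}{|V_n|}\le\frac{\varepsilon^2}{100}$$

for large $\Lambda$. Hence $Y_n\ge-\varepsilon^2/20$.

Put $z_l=Y_l-Y_n$. Then, for $l<n$,

$$\big((Q'-1)z\big)_l=\mathcal F_l+Y_n\ge\varepsilon^2/5 .$$

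After symmetrization, $Q'-1$ is positive definite with nonpositive off-diagonal entries. Its inverse is therefore entrywise nonnegative, and $z\ge0$. Dropping the term in $z_{l-1}$ yields

$$(d_l-1)z_l\ge\omega z_{l+1}+\varepsilon^2/5,\qquad0<d_l-1\le3\omega/\sqrt q .$$

Starting from $z_n=0$, we obtain

$$z_0\ge\frac{\varepsilon^2}{5\omega}\Big(\frac{\sqrt q}3\Big)^n\ge c_{q,\Lambda}\,N^{1/2-\log_q3-2\theta}\longrightarrow\infty .$$

This contradicts $z_0\le1/2$. ∎

## IV. Summary

We have turned the first-order, mean-square theory of [3] into node-wise bounds for the nonlinear system. On networks with a well-separated hierarchy, sorting the oscillators makes the tolerated mismatch, the largest error and the accuracy of the extended MSF independent of $N$. On an arbitrary admissible network, a suitable placement removes $N$ from the first-order bound and raises the guaranteed tolerance from order $N^{-1/2}$ to order $N^{-1/4}$. That exponent cannot be improved in general.

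The results assume uniform transverse stability, so they do not cover bubbling. The initial deviation must be small in the Euclidean norm. As in [3], $\Omega$ is defined along the actual average trajectory, and we have not addressed its replacement by an uncoupled trajectory. The constants have not been optimized.
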